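\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We construct an inverse-closed algebra that contains all Fourier integral operators with a tame phase and a symbol in the Sj\"ostrand class $M^{\infty,1}$. As a consequence, such an operator is invertible on every modulation space $M^p$ as soon as it is invertible on one of them. The symbol of the inverse may leave the Sj\"ostrand class. We determine its optimal regularity in the scale $M^{\infty,q}_{1\otimes v_s}$, and we find all phases for which no regularity is lost. We also show that every canonical transformation with bounded derivatives is quantized by a unitary Fourier integral operator.
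\end{abstract}

\title[The Wiener Property in the Sj\"ostrand Class]{The Wiener Property for Fourier Integral Operators with Symbols in the Sj\"ostrand Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A class of operators has the Wiener property if it contains the inverse of each of its members that is invertible on $L^2$. For pseudodifferential operators
\[
\sigma(x,D)f(x)=\int_{\rd}e^{2\pi ix\eta}\sigma(x,\eta)\hat f(\eta)\,d\eta
\]
this property persists in symbol classes that are too rough for a symbolic calculus. We are concerned with the modulation spaces
\[
S^{q,s}=M^{\infty,q}_{1\otimes v_s}(\rdd),\qquad 1\le q\le\infty,\quad s\ge0,
\]
where $s$ counts derivatives; see Section 2.2. They include the Sj\"ostrand class $S_w=S^{1,0}$ and the scale $S^s_w=S^{\infty,s}$, whose intersection is H\"ormander's class $S^0_{0,0}$. We call $(q,s)$ \emph{admissible} if $S^{q,s}\subset S_w$, that is, if $q=1$ or $s>2d(1-1/q)$.

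\begin{theorem}[\cite{Sj1,Sj2,G06,GR}]\label{known1}
If $(q,s)$ is admissible, the pseudodifferential operators with symbols in $S^{q,s}$ form a Banach algebra $\Op(S^{q,s})$, which is closed under adjoints and inverse-closed in $\cL(L^2(\rd))$.
\end{theorem}

This paper deals with the same question for Fourier integral operators (FIOs) of type I and type II,
\[
T_{I,\Phi,\sigma}f(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta,
\qquad T_{II,\Phi,\tau}=(T_{I,\Phi,\overline\tau})^* .
\]
The phase $\Phi$ is tame (Definition \ref{tame}) and generates a canonical transformation $\chi$. Let $g\in\cS(\rd)$ be a window, let $\pi(x,\eta)g(t)=e^{2\pi it\eta}g(t-x)$, and put
\[
k_T(w,z)=\la T\pi(z)g,\pi(w)g\ra,\qquad w,z\in\rdd .
\]
Cordero, Gr\"ochenig, Nicola and Rodino defined $FIO(\chi,s)$ by the condition $|k_T(w,z)|\lesssim\la w-\chi(z)\ra^{-s}$ and proved the following.

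\begin{theorem}[{\cite[Theorems 3.7 and 4.6]{CGNR}}]\label{known2}
Let $s>2d$ and let $T$ be invertible on $L^2(\rd)$. If $T\in FIO(\chi,s)$, then $T^{-1}\in FIO(\chi^{-1},s)$. If $T=T_{I,\Phi,\sigma}$ with $\Phi$ tame and $\sigma\in S^s_w$, then $T^{-1}=T_{II,\Phi,\tau}$ with $\tau\in S^s_w$.
\end{theorem}

The full Sj\"ostrand class is explicitly left aside in \cite{CGNR}. It was later covered for linear $\chi$ in \cite{CGNR2}, and that case was extended to quasi-Banach symbol classes in \cite{CG,CGR}. For nonlinear $\chi$, operators with symbols in $S_w$ are known to be bounded on $L^2$ and on $M^p$ \cite{Bou,CNR}, but we are not aware of any result on their inverses. We settle this case.

\medskip
In Section 3 we attach to every canonical transformation $\chi$ with bounded derivatives a class $\cW(\chi)$. Its members are absolutely convergent sums of FIOs whose canonical transformations lie at a finite distance from $\chi$, each term being weighted by the Lipschitz constant of its transformation. The class contains $FIO(\chi,s)$ for $s>2d$ and has the following properties.
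\begin{itemize}
\item[(i)] \emph{Boundedness} (Theorem \ref{algebra}): every $T\in\cW(\chi)$ is bounded on $M^p(\rd)$, $1\le p\le\infty$.
\item[(ii)] \emph{Algebra property} (Theorem \ref{algebra}): $\cW(\chi_1)\cW(\chi_2)\subset\cW(\chi_1\circ\chi_2)$.
\item[(iii)] \emph{Wiener property} (Theorem \ref{wiener}): if $T\in\cW(\chi)$ is invertible on one space $M^p(\rd)$, then $T^{-1}\in\cW(\chi^{-1})$.
\end{itemize}
For operators of type I we obtain our main result, which collects Theorems \ref{typeI}, \ref{sharp} and \ref{classif}.

\begin{theorem}\label{main}
Let $\Phi$ be tame and let $T=T_{I,\Phi,\sigma}$.
\begin{itemize}
\item[(a)] If $\sigma\in S_w$, then $T\in\cW(\chi)$. If moreover $T$ is invertible on $M^p$ for one $p\in[1,\infty]$, then it is invertible on all of these spaces, and $T^{-1}=T_{II,\Phi,\tau}\in\cW(\chi^{-1})$.
\item[(b)] If in addition $\sigma\in S^{q,s}$, then $\tau\in S^{r,t}$ whenever $1\le r\le\infty$, $t\ge0$ and
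\begin{equation}\label{range}
t<s-\frac{2d}{r},\qquad\text{or}\qquad t=s-\frac{2d}{r}\ \text{ and }\ r\ge q .
\end{equation}
There is a tame phase for which \eqref{range} is also necessary, for all admissible $(q,s)$ with $q<\infty$.
\item[(c)] Let $(q,s)$ be admissible and $q<\infty$. Then $\tau\in S^{q,s}$ for every invertible $T$ with $\sigma\in S^{q,s}$ if and only if
\begin{equation}\label{split}
\Phi(x,\eta)=\phi_1(x)+x\cdot A\eta+\phi_2(\eta)+\theta(x,\eta),
\end{equation}
where $A\in GL(d,\R)$ and $\nabla\theta$ is bounded.
\end{itemize}
\end{theorem}

Taking $q=r=\infty$ in (b), we see that $\sigma\in S_w\cap S^s_w$ implies $\tau\in S^s_w$ for every $s\ge0$. For $s>2d$ this is Theorem \ref{known2}. For $q=r<\infty$, on the other hand, inversion can cost $2d/q$ derivatives. Thus the literal analogue of Sj\"ostrand's theorem is false, and $q=\infty$ is the only exponent for which Theorem \ref{known1} carries over to all tame phases. By (c) it already fails for
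\[
\Phi(x,\eta)=x\eta+\varepsilon\,\frac{|x|^2|\eta|^2}{1+|x|^2+|\eta|^2},\qquad \varepsilon>0\ \text{small}.
\]
Similarly, the first statement of Theorem \ref{known2} extends to integrable envelopes if and only if $\chi$ is at a finite distance from a linear map (Theorem \ref{classif2}).

Part (c) requires an invertible FIO with a prescribed phase. In Section 4 we prove that \emph{every} canonical transformation with bounded derivatives is quantized by a unitary operator $U\in\bigcap_sFIO(\chi,s)$. This is classical for linear maps, and known for the flows of Hamiltonians with bounded derivatives of order at least two \cite{Bony,Tat}. It follows that $FIO(\chi,s)=\Op(S^s_w)\,U$. This factorization was proved for linear $\chi$ in \cite[Theorem 5.4]{CGNR}. It describes $FIO(\chi,s)$ by symbols without the non-degeneracy condition needed in \cite[Theorem 4.3]{CGNR}.

\medskip
Several of our tools come from earlier work. The comparison of spectral radii by counting volumes goes back to Hulanicki \cite{Hul}; the new point is to follow the Lipschitz constants along long products. We approximate inverses by band matrices through averaging, as in \cite{BK,GK}, and we recover decay by Brandenburg's argument \cite{Br}. Section 4 views the lowest Landau level as the index of a Dirac operator, in the spirit of \cite{Roe,LT}, and then follows Rieffel's approach to cancellation \cite{R2}.

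\medskip
\textbf{Notation.} We write $\la z\ra=(1+|z|^2)^{1/2}$, $v_s(z)=\la z\ra^s$ and $\|h\|_{L^q_s}=\|hv_s\|_{L^q}$. The Fourier transform is $\hat f(\eta)=\int f(t)e^{-2\pi it\eta}dt$. The operator norm on $\ell^p$ is denoted by $\|\cdot\|_{p\to p}$. For a matrix $A$, we let $|A|$ be the matrix of the moduli of its entries, and inequalities between matrices are meant entrywise. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Invertibility refers to $L^2(\rd)$ unless another space is named.

\section{Preliminaries}

\subsection{Phase functions and canonical transformations}

\begin{definition}\label{tame}
A real function $\Phi\in C^\infty(\rdd)$ is \emph{tame} if its derivatives of order at least two are bounded and $\inf|\det\partial^2_{x,\eta}\Phi|>0$. We denote by $\Xi$ the group of smooth symplectomorphisms of $\rdd$ whose derivatives of order at least one are bounded.
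\end{definition}

These are conditions A1--A3 and B1--B2 of \cite{CGNR}. For $\psi\in\Xi$, let $L(\psi)\ge1$ be the larger of the Lipschitz constants of $\psi$ and $\psi^{-1}$. It is submultiplicative. We write $\psi\sim\chi$ if $\psi-\chi$ is bounded. This relation is compatible with composition and inversion.

Let $\Phi$ be tame, with partial gradients $\Phi_x$ and $\Phi_\eta$. By the global inverse function theorem, the maps
\begin{equation}\label{charts}
(x,\eta)\mapsto(x,\Phi_x(x,\eta)),\qquad (x,\eta)\mapsto(\Phi_\eta(x,\eta),\eta)
\end{equation}
are bi-Lipschitz diffeomorphisms, and $\chi(\Phi_\eta,\eta)=(x,\Phi_x)$ defines $\chi\in\Xi$. For $w=(x,\xi)$ and $z=(y,\eta)$ set
\[
\delta(w,z)=(\xi,y)-\nabla\Phi(x,\eta).
\]
The function $\delta$ is Lipschitz, and $|\delta(w,z)|\asymp|w-\chi(z)|$ by \cite[Lemma 4.2]{CGNR}. For $\zeta=(a,b)$ we have
\begin{equation}\label{chizeta}
\delta(w,z)=\zeta\quad\Longleftrightarrow\quad w=\chi_\zeta(z):=\chi(y-b,\eta)+(0,a).
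\end{equation}
Observe that $\chi_\zeta\in\Xi$, $\chi_\zeta\sim\chi$ and $L(\chi_\zeta)=L(\chi)$.

\subsection{Time-frequency concepts}

Our reference is \cite{book}. The short-time Fourier transform is $V_gf(z)=\la f,\pi(z)g\ra$. The space $M^p(\rd)$ is defined by $V_gf\in L^p$, and $M^2=L^2$. For a symbol $\sigma\in\cS'(\rdd)$ we use the window $G=g\otimes\overline{\hat g}$ and put
\[
h_\sigma(\zeta)=\sup_{u\in\rdd}|V_G\sigma(u,\zeta)|,\qquad \|\sigma\|_{S^{q,s}}=\|h_\sigma\|_{L^q_s}.
\]
If $q<\infty$, truncation in frequency shows that $S^0_{0,0}$ is dense in $S^{q,s}$.

We fix $g\in\cS(\rd)$ and a lattice $\Lambda\subset\rdd$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame. The coefficient operator $C_g:M^p\to\ell^p(\Lambda)$ and the synthesis operator $D_g=C_g^*:\ell^p(\Lambda)\to M^p$ are bounded, and $D_gC_g=I$. The \emph{Gabor matrix} of a continuous operator $T:\cS\to\cS'$ is
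\[
K_T=C_gTD_g=\big(k_T(\mu,\lambda)\big)_{\mu,\lambda\in\Lambda}.
\]
We have $T=D_gK_TC_g$. When $K_T$ is bounded on $\ell^p$, this formula defines $T$ on $M^p$. For operators bounded on $L^2$,
\begin{equation}\label{comp}
K_{T_1T_2}=K_{T_1}K_{T_2},\qquad k_{T_1T_2}(w,z)=\|g\|_2^{-2}\int k_{T_1}(w,u)k_{T_2}(u,z)\,du .
\end{equation}

For a measurable $h\ge0$ we put $h^\sharp=h*v_{-N_0}$. Here $N_0$ is fixed and larger than $2d$ plus every weight exponent under consideration. Then
\begin{equation}\label{sharpprop}
\|h^\sharp\|_{L^q_s}\lesssim\|h\|_{L^q_s},\qquad h^{\sharp\sharp}\lesssim h^\sharp,\qquad h^\sharp(\zeta)\lesssim\la\zeta-\zeta'\ra^{N_0}h^\sharp(\zeta').
\end{equation}

For $\chi\in\Xi$, let $FIO^{q,s}(\chi)$ be the class of operators with
\[
|k_T(w,z)|\le h(w-\chi(z))\quad\text{for some }h\in L^q_s .
\]
By the reproducing formula for $V_g$ we may replace $h$ with a multiple of $h^\sharp$. Thus $FIO(\chi,s)=FIO^{\infty,s}(\chi)$. For this class it suffices to have the estimate on $\Lambda\times\Lambda$ \cite[Theorem 3.1]{CGNR}. We put $FIO(\chi,\infty)=\bigcap_sFIO(\chi,s)$.

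Given a tame phase, every continuous $T:\cS\to\cS'$ equals $T_{I,\Phi,\sigma}$ for a unique $\sigma\in\cS'(\rdd)$. Define its \emph{envelope}
\[
H_T(\zeta)=\sup\{|k_T(w,z)|:\delta(w,z)=\zeta\}.
\]
The next lemma is essentially contained in \cite{CNR,CGN} and \cite[Proposition 4.1]{CGNR}. We give the proof because we need it in pointwise form.

\begin{lemma}\label{envelope}
If $T=T_{I,\Phi,\sigma}$, then $H_T\lesssim h_\sigma^\sharp$ and $h_\sigma\lesssim H_T^\sharp$. Consequently $H_T\lesssim H_T^\sharp$ and
\[
\|\sigma\|_{S^{q,s}}\asymp\|H_T\|_{L^q_s}\asymp\|H_T^\sharp\|_{L^q_s}.
\]
\end{lemma}

\begin{proof}
Let $F=e^{2\pi i\Phi}\sigma$. A direct computation gives $|k_T(w,z)|=|V_GF((x,\eta),(\xi,y))|$. Hence $H_T(\zeta)=\sup_u|V_GF(u,\nabla\Phi(u)+\zeta)|$. The windows
\[
G_u^\pm(v)=e^{\pm2\pi i[\Phi(u+v)-\Phi(u)-\nabla\Phi(u)v]}G(v),\qquad u\in\rdd,
\]
form a bounded subset of $\cS(\rdd)$, and
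\[
|V_GF(u,\nabla\Phi(u)+\zeta)|=|V_{G_u^-}\sigma(u,\zeta)|,\qquad
|V_G\sigma(u,\zeta)|=|V_{G_u^+}F(u,\nabla\Phi(u)+\zeta)|.
\]
We apply the inequality $|V_{G'}f|\lesssim|V_Gf|*|V_{G'}G|$ of \cite[Lemma 11.3.3]{book}. The first identity gives $H_T\lesssim h^\sharp_\sigma$. The second gives
\[
|V_G\sigma(u,\zeta)|\lesssim\iint H_T(\zeta')\la u-u'\ra^{-2N_0}\la\zeta-\zeta'+\nabla\Phi(u)-\nabla\Phi(u')\ra^{-N_0}du'd\zeta' .
\]
Since $\nabla\Phi$ is Lipschitz, Peetre's inequality bounds this by a multiple of $H_T^\sharp(\zeta)$. The remaining claims follow from \eqref{sharpprop}.
\end{proof}

In particular $FIO^{q,s}(\Id)=\Op(S^{q,s})$. Moreover $T_{I,\Phi,\sigma}\in FIO(\chi,\infty)$ if and only if $\sigma\in S^0_{0,0}$.

\section{A Wiener Algebra Containing the Sj\"ostrand Class}

For $\psi\in\Xi$ and $R\ge1$, let $\one_{\psi,R}$ be the matrix on $\Lambda\times\Lambda$ whose $(\mu,\lambda)$ entry is $1$ if $|\mu-\psi(\lambda)|\le R$ and $0$ otherwise. We abbreviate $\one_\psi=\one_{\psi,1}$.

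\begin{definition}\label{defW}
For $\chi\in\Xi$, $N\ge0$ and a matrix $A$ on $\Lambda\times\Lambda$, let
\[
\|A\|_{\chi,N}=\inf\Big\{\sum_{j=1}^\infty c_jL(\psi_j)^N:\ |A|\le\sum_{j=1}^\infty c_j\one_{\psi_j},\ \ c_j\ge0,\ \psi_j\in\Xi,\ \psi_j\sim\chi\Big\}.
\]
A continuous operator $T:\cS(\rd)\to\cS'(\rd)$ belongs to $\cW(\chi)$ if $\|K_T\|_{\chi,N}<\infty$ for every $N$.
\end{definition}

No uniformity in $j$ is required of the distance from $\psi_j$ to $\chi$. The norms are monotone and countably subadditive. If $|A|\le\sum c_j\one_{\psi_j}$, we can split each entry proportionally and write
\begin{equation}\label{pieces}
A=\sum_jA_j,\qquad |A_j|\le c_j\one_{\psi_j}.
\end{equation}
For $A=K_T$ this represents $T$ as the sum of the operators $D_gA_jC_g\in FIO(\psi_j,\infty)$.

\begin{lemma}\label{basic}
With constants depending only on $\Lambda$, we have
\begin{align}
&\|\one_{\psi,R}\|_{\chi,N}\lesssim R^{2d}L(\psi)^N\quad(\psi\sim\chi),\label{tube}\\
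&\|\one_\psi\|_{p\to p}\lesssim L(\psi)^{2d},\qquad \|A\|_{p\to p}\lesssim\|A\|_{\chi,2d}\quad(1\le p\le\infty),\label{schur}\\
&\|A^*\|_{\chi^{-1},N}\lesssim\|A\|_{\chi,N+2d},\qquad
\|AA'\|_{\chi\circ\chi',N}\lesssim\|A\|_{\chi,N+2d}\|A'\|_{\chi',N}.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
Cover the ball of radius $R$ by $O(R^{2d})$ unit balls with centers $v$. The maps $\psi+v$ belong to $\Xi$ and have the same constant $L$ as $\psi$. This gives \eqref{tube}. The matrix $\one_\psi$ has $O(1)$ nonzero entries in each column and $O(L(\psi)^{2d})$ in each row, so Schur's test gives \eqref{schur}. Finally
\[
\one_\psi^*\le\one_{\psi^{-1},L(\psi)},\qquad \one_\psi\one_{\psi'}\lesssim\one_{\psi\circ\psi',\,2L(\psi)},
\]
and \eqref{prod} follows from \eqref{tube} by summation.
\end{proof}

Lemma \ref{basic} also holds for matrices whose rows and columns are indexed by different lattices. A change of Gabor frame with a Schwartz window multiplies $K_T$ on both sides by matrices with rapid off-diagonal decay. Hence $\cW(\chi)$ does not depend on the frame.

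\begin{theorem}\label{algebra}
The class $\cW(\chi)$ is a linear space of operators that are bounded on $M^p(\rd)$ for $1\le p\le\infty$. It contains $FIO^{q,s}(\chi)$ for every admissible $(q,s)$. Moreover
\[
\cW(\chi)^*=\cW(\chi^{-1}),\qquad \cW(\chi_1)\cW(\chi_2)\subset\cW(\chi_1\circ\chi_2).
\]
\end{theorem}

\begin{proof}
If $(q,s)$ is admissible and $T\in FIO^{q,s}(\chi)$, then $|k_T(w,z)|\lesssim h^\sharp(w-\chi(z))$ with $h\in L^1$. By \eqref{sharpprop}, $|K_T|\lesssim\sum_{k\in\Z^{2d}}h^\sharp(k)\one_{\chi+k,\sqrt{2d}}$ and the coefficients are summable. So $T\in\cW(\chi)$ by \eqref{tube}. The rest follows from \eqref{schur}, \eqref{prod} and \eqref{comp}.
\end{proof}

The Wiener property rests on the following estimate. The growth of the powers of a matrix in all of our norms is controlled by any one of its $\ell^p$ operator norms.

\begin{proposition}\label{powers}
Assume that $\|A\|_{\Id,N}<\infty$ for all $N$. Let $1\le p\le\infty$ and $\rho>\|A\|_{p\to p}$. Then for every $N$ there is a constant $C$ such that
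\[
\|A^k\|_{\Id,N}\le C\rho^k,\qquad k\ge1 .
\]
\end{proposition}

\begin{proof}
Fix $N$. Choose a decomposition \eqref{pieces} with $\psi_j\sim\Id$ and $\sum c_jL(\psi_j)^{N+4d}<\infty$. By \eqref{schur}, the series $\sum_jL(\psi_j)^{N+2d}\|A_j\|_{p\to p}$ converges. Put $A_0=\sum_{1\le j\le J}A_j$, where $J$ is so large that
\[
\rho_0:=\|A_0\|_{p\to p}+\sum_{j>J}L(\psi_j)^{N+2d}\|A_j\|_{p\to p}<\rho .
\]
Since $A_0$ involves only finitely many maps $\psi_j\sim\Id$, it is supported in $|\mu-\lambda|\le R$ for some $R\ge1$. Set $\psi_0=\Id$ and $\mathcal J=\{0\}\cup\{j:j>J\}$. Then $A=\sum_{j\in\mathcal J}A_j$, and every $A_j$ with $j\in\mathcal J$ is supported in $|\mu-\psi_j(\lambda)|\le R$.

Consider a product $X=A_{j_1}\cdots A_{j_k}$ with indices in $\mathcal J$. Put
\[
\psi=\psi_{j_1}\circ\dots\circ\psi_{j_k}\sim\Id,\qquad \ell=\prod_{i=1}^kL(\psi_{j_i})\ge L(\psi).
\]
If $X_{\mu\lambda}\ne0$, there is a chain $\mu=\nu_0,\nu_1,\dots,\nu_k=\lambda$ with $|\nu_{i-1}-\psi_{j_i}(\nu_i)|\le R$. By telescoping,
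\[
|\mu-\psi(\lambda)|\le R\sum_{i=1}^k\prod_{l<i}L(\psi_{j_l})\le kR\ell .
\]
Every entry of $X$ is bounded by $\|X\|_{p\to p}$. Therefore $|X|\le\|X\|_{p\to p}\one_{\psi,kR\ell}$, and \eqref{tube} yields
\[
\|X\|_{\Id,N}\lesssim(kR)^{2d}\prod_{i=1}^kL(\psi_{j_i})^{N+2d}\|A_{j_i}\|_{p\to p}.
\]
The matrix $A^k$ is the absolutely convergent sum of these products. Summing over $j_1,\dots,j_k$, we obtain $\|A^k\|_{\Id,N}\lesssim(kR)^{2d}\rho_0^k\lesssim\rho^k$.
\end{proof}

\begin{theorem}\label{wiener}
Let $T\in\cW(\chi)$ be invertible on $M^p(\rd)$ for one $p\in[1,\infty]$. Then $T^{-1}\in\cW(\chi^{-1})$, and $T$ is invertible on $M^p(\rd)$ for every $p\in[1,\infty]$.
\end{theorem}

\begin{proof}
The action of $T$ on $M^\infty$ is adjoint to that of $T^*$ on $M^1$, so we may assume $p<\infty$. Put $K=K_T$, $S=C_gT^{-1}D_g$ and $\Pi=C_gD_g$. These operators are bounded on $\ell^p$, and
\[
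KS=SK=\Pi,\qquad \Pi S=S\Pi=S,\qquad K\Pi=K .
\]
We first approximate $S$ by matrices supported near the graph of $\chi^{-1}$. For $t\in\rdd$, let $m_t$ and $m'_t$ be the diagonal matrices with entries $e^{2\pi it\lambda}$ and $e^{2\pi it\chi(\lambda)}$. Set
\[
K_t=m_tKm'_{-t},\quad S_t=m'_tSm_{-t},\quad \Pi_t=m_t\Pi m_{-t},\quad \Pi'_t=m'_t\Pi m'_{-t}.
\]
For each piece $A_j$ of $K$ in \eqref{pieces} we have $|m_tA_jm'_{-t}-A_j|\le C_j|t|\one_{\psi_j}$, because $\psi_j\sim\chi$. The pieces can be chosen absolutely summable in $\cL(\ell^p)$, so $K_t\to K$ in norm as $t\to0$. Also $\Pi_t\to\Pi$ and $\Pi'_t\to\Pi$ in norm, since $\Pi$ decays rapidly off the diagonal and $\chi$ is Lipschitz. From $S_tK_t=\Pi'_t$ and $S_t\Pi_t=S_t$ we get
\[
S_t-S=S_t(\Pi_t-\Pi)+S_t(K-K_t)S+(\Pi'_t-\Pi)S .
\]
Hence $t\mapsto S_t$ is norm continuous at $0$, and therefore everywhere.

Choose $\kappa\in\cS(\rdd)$ with $\int\kappa=1$ and $\hat\kappa$ compactly supported. The operators $S^{(R)}=\int S_{t/R}\,\kappa(t)\,dt$ converge to $S$ in norm as $R\to\infty$. Their entries are $\hat\kappa((\lambda-\chi(\mu))/R)S_{\mu\lambda}$. These are bounded and vanish unless $|\lambda-\chi(\mu)|\lesssim R$. It follows that
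\[
B=D_gS^{(R)}C_g\in FIO(\chi^{-1},\infty),\qquad E=I-TB\in\cW(\Id).
\]
We have $K_E=K(S-S^{(R)})\Pi$, so we can fix $R$ with $\|K_E\|_{p\to p}<1/2$. By Proposition \ref{powers},
\begin{equation}\label{Ek}
\|K_{E^k}\|_{\Id,N}\le C_N2^{-k}\qquad\text{for all }N\text{ and }k .
\end{equation}
Thus $\sum_kE^k\in\cW(\Id)$, and
\begin{equation}\label{neumann}
T^{-1}=B\sum_{k\ge0}E^k\in\cW(\chi^{-1}).
\end{equation}
The identities $KS=SK=\Pi$ now hold between matrices that are bounded on every $\ell^p$. This proves the last claim.
\end{proof}

Inversion also preserves radial decay conditions. For $T\in\cW(\chi)$ let
\[
\omega_T(R)=\sup\{|k_T(w,z)|:|w-\chi(z)|\ge R\}.
\]
We define $\omega_{T^{-1}}$ in the same way, with $\chi^{-1}$ in place of $\chi$.

\begin{proposition}\label{decay}
Let $s>0$, $1\le q\le\infty$, and let $T\in\cW(\chi)$ be invertible. If the sequence $(2^{js}\omega_T(2^j))_{j\ge0}$ belongs to $\ell^q$, then so does $(2^{js}\omega_{T^{-1}}(2^j))_{j\ge0}$.
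\end{proposition}

\begin{proof}
Put
\[
\|T\|_*=\|T\|_{\cL(M^1)}+\|T^*\|_{\cL(M^1)},\qquad [T]_\chi=\|T\|_*+\|(2^{js}\omega_T(2^j))_{j\ge0}\|_{\ell^q}.
\]
The supremum of $|k_T|$ and its integrals in either variable are $O(\|T\|_*)$. Let $T_i\in\cW(\chi_i)$. We have
\[
|w-\chi_1(\chi_2(z))|\le|w-\chi_1(u)|+L(\chi_1)|u-\chi_2(z)|.
\]
Hence \eqref{comp} gives
\[
\omega_{T_1T_2}(R)\lesssim\omega_{T_1}(R/2)\|T_2\|_*+\|T_1\|_*\,\omega_{T_2}\big(R/(2L(\chi_1))\big),
\]
and so
\[
[T_1T_2]_{\chi_1\circ\chi_2}\lesssim[T_1]_{\chi_1}\|T_2\|_*+\|T_1\|_*[T_2]_{\chi_2},
\]
with a constant depending on $\chi_1$.

Take $B$ and $E$ as in \eqref{neumann}. Then $[B]_{\chi^{-1}}$ and $[E]_\Id$ are finite. The norm $[\,\cdot\,]_\Id$ is submultiplicative up to a constant, so $\rho=\lim[E^k]_\Id^{1/k}$ exists and is finite. By \eqref{Ek} and \eqref{schur}, $\|E^k\|_*\lesssim2^{-k}$. Thus $[E^{2k}]_\Id\lesssim2^{-k}[E^k]_\Id$, which gives $\rho^2\le\rho/2$. Consequently $\sum[E^k]_\Id<\infty$, and $[T^{-1}]_{\chi^{-1}}<\infty$ by \eqref{neumann}.
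\end{proof}

\begin{remark}
The proofs of Proposition \ref{powers} and Theorem \ref{wiener} work with $\Xi$ replaced by any group of bi-Lipschitz maps that contains the translations. For the group of translations itself one recovers Sj\"ostrand's theorem.

It would not suffice to know that $K_T$ passes Schur's test, because the Schur algebra is not inverse-closed in $\cL(\ell^2)$ \cite{Tes}. It becomes inverse-closed with a polynomial weight of positive order \cite{GL}, but symbols in $S_w$ provide no such weight.
\end{remark}

\section{Unitary Fourier Integral Operators}

The Wiener property would be vacuous for a transformation that carries no invertible operator. We show that this never happens.

\begin{theorem}\label{unitary}
For every $\chi\in\Xi$ there is a unitary operator in $FIO(\chi,\infty)$.
\end{theorem}

We work on $L^2(\rdd)$. An operator on this space has \emph{finite propagation} if its kernel is supported in $|z-z'|\le R$ for some $R$. Let $\cR$ be the norm closure of the bounded operators of finite propagation. It is a unital $C^*$-algebra. By Schur's test it contains all integral operators whose kernels decay rapidly off the diagonal. By the averaging used in Theorem \ref{wiener}, it also contains every $A$ for which $t\mapsto e^{itz}Ae^{-itz}$ is norm continuous. For projections in matrix algebras over $\cR$, we write $\approx$ and $\precsim$ for Murray--von Neumann equivalence and subequivalence, and $P^m$ for the direct sum of $m$ copies of $P$.

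Let $h_\alpha$, $\alpha\in\mathbb N^d$, be the Hermite functions, with $h_0(t)=2^{d/4}e^{-\pi|t|^2}$. The maps $V_\alpha=V_{h_\alpha}:L^2(\rd)\to L^2(\rdd)$ are isometries, and $L^2(\rdd)$ is the orthogonal sum of their ranges. Moreover $V_\alpha V_\beta^*\in\cR$. Put
\[
P=V_0V_0^*,\qquad P_n=\sum_{|\alpha|<n}V_\alpha V_\alpha^* .
\]
Each $P_n$ is equivalent to a direct sum of finitely many copies of $P$.

Since $\chi$ is symplectic, $\chi^*(x\,d\xi)-x\,d\xi=d\gamma$ for a smooth real function $\gamma$. Define a unitary operator and a projection by
\[
\cU F=e^{2\pi i\gamma}\,F\circ\chi,\qquad Q=\cU P\cU^{-1}.
\]
As $\chi$ is bi-Lipschitz, $Q\in\cR$. Our aim is to prove that $P\approx Q$.

\begin{lemma}\label{stable}
There is an integer $m$ such that $P\oplus P^m\approx Q\oplus P^m$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Dirac operator with kernel $P$.} Let
\[
\nabla=(\nabla_1,\dots,\nabla_{2d})=(\partial_x,\ \partial_\xi+2\pi ix),\qquad \mathcal H^1=\{F\in L^2:\nabla F\in L^2\}.
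\]
The operators $\nabla_l$ are skew-symmetric and their commutators are constants. For $j\le d$ they satisfy $\nabla_jV_hf=-V_{\partial_jh}f$ and $\nabla_{d+j}V_hf=-2\pi iV_{t_jh}f$. Hence the operators $a_j=\nabla_j-i\nabla_{d+j}$ commute and obey $[a_j,a_k^*]=4\pi\delta_{jk}$. The operator $\sum a_j^*a_j=-\sum\nabla_l^2-2\pi d$ equals $4\pi|\alpha|$ on the range of $V_\alpha$. In particular
\begin{equation}\label{landau}
\|(I-P_n)F\|\lesssim n^{-1/2}\|\nabla F\|.
\end{equation}

Let $\Sigma=\bigwedge\C^d$. Let $\Gamma$ be its grading operator, equal to $1$ on even forms and $-1$ on odd forms. Denote by $\epsilon(\cdot)$ exterior multiplication and by $\epsilon_j$ multiplication by the $j$th basis vector. For $v=(v',v'')\in\rdd$ put
\[
c(v)=\epsilon(v'-iv'')-\epsilon(v'-iv'')^*,\qquad\text{so that}\qquad c(v)^2=-|v|^2 .
\]
On $L^2(\rdd;\Sigma)$ consider
\[
\cD_0=\sum_{l=1}^{2d}c(e_l)\nabla_l=\sum_{j=1}^d(\epsilon_ja_j+\epsilon_j^*a_j^*),\qquad
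\cD_0^2=\sum_ja_j^*a_j+4\pi\sum_j\epsilon_j\epsilon_j^* .
\]
The operator $\cD_0$ is self-adjoint on $\mathcal H^1\otimes\Sigma$ and anticommutes with $\Gamma$. Zero is an isolated point of its spectrum. The projection onto its kernel is $P\otimes p_0$, where $p_0$ projects onto $1\in\Sigma$.

\emph{Step 2: a Dirac operator with kernel $Q$.} By the choice of $\gamma$, we have $\nabla_l\,\cU=\sum_k(\partial_l\chi_k)\,\cU\nabla_k$. Therefore
\[
\cU\cD_0\cU^{-1}=\sum_lc(M(z)e_l)\nabla_l ,
\]
where $M(z)$ is the inverse transpose of the Jacobian matrix of $\chi$. Write $M=OS$ with $O$ orthogonal and $S$ positive definite. Both factors are symplectic and are bounded together with all their derivatives, and $S$ is uniformly positive.

Under the identification $v\mapsto v'-iv''$, the matrix $O(z)$ is unitary on $\C^d$. It induces a unitary $\widetilde O(z)$ on $\Sigma$ that commutes with $\Gamma$, fixes $1$, and satisfies $\widetilde Oc(v)\widetilde O^{-1}=c(Ov)$. Thus
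\[
\cD_1=\widetilde O^{-1}\cU\cD_0\cU^{-1}\widetilde O=\sum_lc(S(z)e_l)\nabla_l+(\text{a bounded matrix function}).
\]
This operator is self-adjoint on $\mathcal H^1\otimes\Sigma$ and anticommutes with $\Gamma$. Zero is isolated in its spectrum, and the projection onto its kernel is $Q\otimes p_0$.

\emph{Step 3: a homotopy.} Let $\cD_t=(1-t)\cD_0+t\cD_1$ and $S_t=(1-t)I+tS$ for $0\le t\le1$. By the Clifford relations, and because the commutators $[\nabla_k,\nabla_l]$ are constants, $\cD_t^2$ equals $-\sum_{k,l}(S_t^2)_{kl}\nabla_k\nabla_l$ plus terms of order at most one in $\nabla$ with bounded coefficients. The matrices $S_t$ are uniformly positive. Integration by parts on test functions, followed by density, gives
\begin{equation}\label{elliptic}
\|\nabla F\|\lesssim\|\cD_tF\|+\|F\|,\qquad F\in\mathcal H^1\otimes\Sigma,
\end{equation}
uniformly in $t$. Hence $\cD_t-\cD_{t'}$ has relative bound $O(|t-t'|)$ with respect to $\cD_{t'}$. By the Kato--Rellich theorem, applied in small steps, each $\cD_t$ is self-adjoint on $\mathcal H^1\otimes\Sigma$. Its resolvent is norm continuous in $t$.

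Let $\cD=\lambda\cD_t$ with $\lambda\ge1$, and put
\[
e(\cD)=\tfrac12\big(I-\Gamma(\cD-i)(\cD+i)^{-1}\big)=\tfrac12(I-\Gamma)+i\Gamma(\cD+i)^{-1}.
\]
This is an orthogonal projection, because $\cD$ anticommutes with $\Gamma$. For $v\in\rdd$, the operator $e^{ivz}\cD e^{-ivz}-\cD$ has norm $O(\lambda|v|)$. So $e(\cD)$ is a matrix over $\cR$.

Write $p_-=\frac12(I-\Gamma)$. As $\lambda\to\infty$, the spectral gaps give norm convergence
\[
e(\lambda\cD_0)\to I\otimes p_-+P\otimes p_0,\qquad e(\lambda\cD_1)\to I\otimes p_-+Q\otimes p_0 .
\]
The families $e(\lambda\cD_0)$, $e(\cD_t)$ and $e(\lambda\cD_1)$ therefore form a norm continuous path of projections $e$ that joins these two limits.

By \eqref{landau} and \eqref{elliptic}, $\|(I-P_n)(\cD\pm i)^{-1}\|\lesssim n^{-1/2}$ uniformly in $t$ and $\lambda$. Thus $\|[P_n,e]\|\lesssim n^{-1/2}$ along the whole path, and $\|(I-P_n)Q\|\lesssim n^{-1/2}$. For large $n$ the spectrum of $P_neP_n$ stays close to $\{0,1\}$. The spectral projections for the part near $1$ form a continuous path from $P_n\otimes p_-+P\otimes p_0$ to $P_n\otimes p_-+Q'\otimes p_0$, where $Q'$ is a projection with $\|Q'-Q\|<1$. Homotopic projections are equivalent, and $Q'\approx Q$. Since $P_n\otimes p_-\approx P^m$ for some $m$, the lemma follows.
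\end{proof}

To remove the summand $P^m$ we use two results on the Bass stable rank $\operatorname{sr}$ of a ring.
\begin{itemize}
\item[(W)] (Warfield \cite[Section 1]{War}; see also \cite{R2}.) Let $X,Y,Z$ be modules with $\operatorname{sr}(\operatorname{End}Z)\le n$. If $X\oplus Z\cong Y\oplus Z$ and $X$ has a direct summand isomorphic to $Z^n$, then $X\cong Y$.
\item[(R)] (Rieffel \cite[Theorems 2.3 and 7.1]{R1}.) For a unital $C^*$-algebra $\mathcal B$, the topological stable rank satisfies $\operatorname{sr}(\mathcal B)\le\operatorname{tsr}(\mathcal B)$ and $\operatorname{tsr}(\mathcal B\rtimes\Z)\le\operatorname{tsr}(\mathcal B)+1$.
\end{itemize}

\begin{lemma}\label{cancel}
We have $P\approx Q$.
\end{lemma}

\begin{proof}
Let $\iota:\ell^2(\Lambda)\to L^2(\rdd)$ be the isometry that maps the basis vector at $\lambda$ to the normalized indicator function of a small ball around $\lambda$. The balls are taken disjoint and of equal radius. For $\Lambda'\subset\Lambda$, let $W_{\Lambda'}\in\cR$ be the projection onto $\iota\,\ell^2(\Lambda')$.

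The operator $Y=\iota C_gV_0^*$ belongs to $\cR$. It satisfies $Y^*Y=P$ and $YY^*\le W_\Lambda$, so $P\precsim W_\Lambda$. Next, $W_{n\Lambda}YY^*W_{n\Lambda}$ is the Gram matrix of $\{\pi(\lambda)g\}_{\lambda\in n\Lambda}$. For large $n$ it is close to $\|g\|_2^2W_{n\Lambda}$. The polar decomposition of $Y^*W_{n\Lambda}$ then shows that $W_{n\Lambda}\precsim P$.

Fix such an $n$ and put $W=W_{(2d+1)n\Lambda}$. Translations belong to $\cR$, so splitting into cosets gives
\[
W^{2d+1}\precsim P\precsim W^{m'}\qquad\text{for some }m' .
\]
By Lemma \ref{stable} it follows that $P\oplus W^{mm'}\approx Q\oplus W^{mm'}$.

The endomorphism ring of the right $\cR$-module $W\cR$ is $W\cR W$. This is isomorphic to the norm closure of the band matrices on $\ell^2(\Z^{2d})$, which is the crossed product $\ell^\infty(\Z^{2d})\rtimes\Z^{2d}$. Invertible elements are dense in $\ell^\infty$, so $\operatorname{tsr}(\ell^\infty)=1$. By (R), $\operatorname{sr}(W\cR W)\le2d+1$. Since $W^{2d+1}\precsim P$, we can use (W) to cancel the copies of $W\cR$ one at a time. Hence $P\cR\cong Q\cR$, which means that $P\approx Q$.
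\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
Choose $Z\in\cR$ with $Z^*Z=P$ and $ZZ^*=Q$. Then $V_0^*\cU^{-1}ZV_0$ is unitary on $L^2(\rd)$. Choose $Z'$ of finite propagation with $\|Z-Z'\|<1$. The operator $T=V_0^*\cU^{-1}Z'V_0$ is invertible, and
\[
k_T(w,z)=\la Z'V_0\pi(z)g,\ \cU V_0\pi(w)g\ra .
\]
Uniformly in $z$ and $w$, the function $V_0\pi(z)g$ decays rapidly away from $z$, and $\cU V_0\pi(w)g$ decays rapidly away from $\chi^{-1}(w)$. Since $Z'$ is bounded and has finite propagation, $T\in FIO(\chi,\infty)$.

For every $s>2d$ the positive invertible operator $T^*T$ belongs to the inverse-closed Banach algebra $\Op(S^s_w)$. By holomorphic functional calculus, so does $(T^*T)^{-1/2}$. Hence $U=T(T^*T)^{-1/2}$ is unitary and belongs to $FIO(\chi,\infty)$.
\end{proof}

\begin{cor}\label{factor}
Let $\chi\in\Xi$, let $U\in FIO(\chi,\infty)$ be unitary, and let $(q,s)$ be admissible. Then $FIO^{q,s}(\chi)=\Op(S^{q,s})\,U$.
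\end{cor}

\begin{proof}
We use \eqref{comp}. If $|k_A(w,z)|\le h(w-z)$, then $|k_{AU}(w,z)|\lesssim h^\sharp(w-\chi(z))$. Conversely, if $|k_T(w,z)|\le h(w-\chi(z))$, then
\[
|k_{TU^*}(w,z)|\lesssim\int h(w-\chi(u))\la\chi(u)-z\ra^{-N_0}du=h^\sharp(w-z),
\]
because $\chi$ preserves volume. It remains to recall that $FIO^{q,s}(\Id)=\Op(S^{q,s})$.
\end{proof}

\section{FIOs of Type I}

Throughout this section $\Phi$ is a tame phase, $\chi$ is its canonical transformation, and $T_\sigma=T_{I,\Phi,\sigma}$. If $T_\sigma$ is invertible, there is a unique $\tau\in\cS'(\rdd)$ with $T_\sigma^{-1}=T_{II,\Phi,\tau}$. Equivalently, $(T_\sigma^{-1})^*=T_{\overline\tau}$. By Lemma \ref{envelope}, $\tau\in S^{r,t}$ if and only if the envelope of $(T_\sigma^{-1})^*$ belongs to $L^r_t$.

\begin{theorem}\label{typeI}
Let $\sigma\in S_w$. Then $T_\sigma\in\cW(\chi)$, and $\|K_{T_\sigma}\|_{\chi,N}\le C_N\|\sigma\|_{S_w}$ for all $N$. If $T_\sigma$ is invertible on $M^p$ for one $p\in[1,\infty]$, then it is invertible for all such $p$, and $T_\sigma^{-1}\in\cW(\chi^{-1})$. If in addition $\sigma\in S^{q,s}$, then $\tau\in S^{r,t}$ for all $1\le r\le\infty$ and $t\ge0$ satisfying \eqref{range}.
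\end{theorem}

\begin{proof}
Write $T=T_\sigma$. If $\delta(\mu,\lambda)\in k+[0,1]^{2d}$, then \eqref{chizeta} gives $|\mu-\chi_k(\lambda)|\le R$, where $R=\sqrt{2d}\,(1+L(\chi))$. By Lemma \ref{envelope} and \eqref{sharpprop},
\[
|K_T|\lesssim\sum_{k\in\Z^{2d}}H_T^\sharp(k)\,\one_{\chi_k,R},\qquad \sum_kH_T^\sharp(k)\lesssim\|\sigma\|_{S_w}.
\]
Since $L(\chi_k)=L(\chi)$, the first claim follows from \eqref{tube}. The second is Theorem \ref{wiener}.

Now let $\sigma\in S^{q,s}$. If $s=0$, then \eqref{range} forces $(r,t)=(\infty,0)$, and every bounded operator has a bounded envelope. So let $s>0$. Put $m_j=\sup\{H_T(\zeta):2^j\le\la\zeta\ra<2^{j+1}\}$. Since $H_T\lesssim H^\sharp_T\in L^q_s$, the last estimate in \eqref{sharpprop} shows that $(2^{js}m_j)\in\ell^q$.

Because $|\delta(w,z)|\asymp|w-\chi(z)|$, we have $\omega_T(2^j)\le\sum_{i\ge j-j_0}m_i$ for a fixed $j_0$. As $s>0$, Young's inequality gives $(2^{js}\omega_T(2^j))\in\ell^q$. By Proposition \ref{decay} the same holds for $\omega_{T^{-1}}$.

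The envelope $H$ of $(T^{-1})^*$ is bounded and satisfies $H(\zeta)\le\omega_{T^{-1}}(c|\zeta|)$ for some $c>0$. Therefore
\[
\|H\|_{L^r_t}\lesssim\|H\|_\infty+\big\|\big(2^{j(t+2d/r)}\omega_{T^{-1}}(2^j)\big)_{j\ge0}\big\|_{\ell^r},
\]
and this is finite under \eqref{range}.
\end{proof}

\begin{remark}
The invertibility statement extends to the rough phases of Boulkhemair \cite{Bou}. Assume only that $\partial^\alpha\Phi\in S_w$ for $|\alpha|=2$ and $\inf|\det\partial^2_{x,\eta}\Phi|>0$. Let $\Phi_\varepsilon=\Phi*\kappa_\varepsilon$, where $\kappa\in\cS$ is real, $\hat\kappa=1$ near $0$, and $\kappa_\varepsilon=\varepsilon^{-2d}\kappa(\cdot/\varepsilon)$. Functions in $S_w$ are bounded and uniformly continuous, so $\Phi_\varepsilon$ is tame for small $\varepsilon$. Moreover $\Phi-\Phi_\varepsilon=m*\Delta\Phi$ with $m\in L^1$, so $\Phi-\Phi_\varepsilon\in S_w$. As $S_w$ is a Banach algebra under multiplication, $T_{I,\Phi,\sigma}$ is a FIO with tame phase $\Phi_\varepsilon$ and symbol $e^{2\pi i(\Phi-\Phi_\varepsilon)}\sigma\in S_w$.
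\end{remark}

We turn to necessary conditions. The first step is to linearize inversion.

\begin{lemma}\label{linearize}
Let $(q,s)$ be admissible with $q<\infty$. Assume that $\tau\in S^{r,t}$ whenever $\sigma\in S^{q,s}$ and $T_\sigma$ is invertible. Then there is $\sigma_0\in S^0_{0,0}$ such that $T_0=T_{\sigma_0}$ is invertible and the operators $Y(\sigma)=(T_0^{-1}T_\sigma T_0^{-1})^*$ satisfy
\begin{equation}\label{linear}
\|H^\sharp_{Y(\sigma)}\|_{L^r_t}\lesssim\|\sigma\|_{S^{q,s}},\qquad \sigma\in S^{q,s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $\sigma\in S^{q,s}$ for which $T_\sigma$ is invertible. It is open by Theorem \ref{typeI} and nonempty by Theorem \ref{unitary}. The envelope of $(T_\sigma^{-1})^*$ is a supremum of continuous functions of $(\sigma,\zeta)\in\Omega\times\rdd$. By Fatou's lemma, its $L^r_t$ norm is lower semicontinuous on $\Omega$, and by assumption this norm is finite.

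By Baire's theorem the norm is bounded on some closed ball contained in $\Omega$. Since $q<\infty$, we may take the center $\sigma_0$ in $S^0_{0,0}$. If $\|\sigma\|_{S^{q,s}}$ does not exceed the radius of the ball, Cauchy's formula gives
\[
-T_0^{-1}T_\sigma T_0^{-1}=\int_0^1e^{-2\pi i\vartheta}\big(T_0+e^{2\pi i\vartheta}T_\sigma\big)^{-1}d\vartheta .
\]
Minkowski's inequality, \eqref{sharpprop} and homogeneity now yield \eqref{linear}.
\end{proof}

We test \eqref{linear} on modulations of $\sigma_0$. Their behavior is governed by rectangles in the $(x,\eta)$ space. Given $\zeta=(a,b)$ and $u=(x,\eta)$, the maps \eqref{charts} determine unique $\eta'$ and $x'$ with
\begin{equation}\label{rect1}
a=\Phi_x(x,\eta')-\Phi_x(x,\eta),\qquad b=\Phi_\eta(x',\eta)-\Phi_\eta(x,\eta).
\end{equation}
The increments along the two opposite sides are
\begin{equation}\label{rect2}
a'=\Phi_x(x',\eta')-\Phi_x(x',\eta),\qquad b'=\Phi_\eta(x',\eta')-\Phi_\eta(x,\eta').
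\end{equation}
Let $E_\zeta$ be the set of the points $\zeta'=(a',b')$ obtained as $u$ runs over $\rdd$. It is connected. Since $|a|\asymp|\eta'-\eta|\asymp|a'|$ and $|b|\asymp|x'-x|\asymp|b'|$, we have $|\zeta'|\asymp|\zeta|$ on $E_\zeta$. For a quadratic phase, $E_\zeta=\{\zeta\}$.

\begin{lemma}\label{lower}
Let $\sigma_0\in S^0_{0,0}$ with $T_0=T_{\sigma_0}$ invertible. Put $\sigma_\zeta(u)=e^{2\pi i\zeta u}\sigma_0(u)$ and $Y_\zeta=Y(\sigma_\zeta)$. There is $c>0$, independent of $\zeta$, such that $H^\sharp_{Y_\zeta}\ge c$ on the unit neighborhood of $-E_\zeta$.
\end{lemma}

\begin{proof}
We have $T_{\sigma_\zeta}=\pi(0,a)T_0\pi(-b,0)$, so
\[
Y_\zeta=(T_0^*)^{-1}\pi(b,0)\,T_0^*\,\pi(0,-a)(T_0^*)^{-1}.
\]
Here $T_0^*\in FIO(\chi^{-1},\infty)$, and $(T_0^*)^{-1}\in FIO(\chi,\infty)$ by Theorem \ref{known2}. By \eqref{comp}, uniformly in $\zeta$,
\[
|k_{Y_\zeta}(w,z)|\lesssim\la w-\psi_\zeta(z)\ra^{-2d-1},\qquad
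\psi_\zeta(z)=\chi\Big(\chi^{-1}\big(\chi(z)-(0,a)\big)+(b,0)\Big).
\]
The inverses of the operators $Y_\zeta$ are uniformly bounded. Hence
\[
\int|k_{Y_\zeta}(w,z)|^2dw=\|g\|_2^2\,\|Y_\zeta\pi(z)g\|_2^2\gtrsim1 .
\]
These two estimates show that for every $z$ there is a point $w$ with $|w-\psi_\zeta(z)|\lesssim1$ and $|k_{Y_\zeta}(w,z)|\gtrsim1$.

Consider a rectangle as in \eqref{rect1}, and take $z=(\Phi_\eta(x,\eta'),\eta')$. The five maps that make up $\psi_\zeta$ send $z$ successively to
\[
(x,\Phi_x(x,\eta')),\quad (x,\Phi_x(x,\eta)),\quad (\Phi_\eta(x,\eta),\eta),\quad (\Phi_\eta(x',\eta),\eta),\quad (x',\Phi_x(x',\eta)).
\]
By \eqref{rect2}, $\delta(\psi_\zeta(z),z)=-\zeta'$. Since $\delta$ is Lipschitz, $H_{Y_\zeta}\gtrsim1$ at some point within a bounded distance of $-\zeta'$. The claim follows from $H_{Y_\zeta}\lesssim H^\sharp_{Y_\zeta}$ and \eqref{sharpprop}.
\end{proof}

\begin{theorem}\label{sharp}
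There is a tame phase $\Phi$ with the following property. Let $(q,s)$ be admissible with $q<\infty$, and let $1\le r\le\infty$ and $t\ge0$ violate \eqref{range}. Then there is $\sigma\in S^{q,s}$ such that $T_\sigma$ is invertible and $\tau\notin S^{r,t}$.
\end{theorem}

\begin{proof}
Let $e\in\rd$ be a unit vector, and put $u_0=(e,e)$ and $R_j=2^j$. Choose a real $\varphi\in C_c^\infty(\rdd)$, supported in $|v|\le1/4$, with $\nabla\varphi(v)=v$ for $|v|\le1/8$. Set
\[
\Phi(u)=x\eta+\varepsilon\sum_{j\ge1}R_j^2\,\varphi(u/R_j-u_0),\qquad u=(x,\eta).
\]
The terms of the series have disjoint supports, all contained in $\{x\cdot e>0,\ \eta\cdot e>0\}$. For small $\varepsilon>0$ the phase is tame.

Let $\zeta_j=2R_ju_0$. For $|v|\le1/8$ consider the rectangle with
\[
(x',\eta')=R_j(u_0+v),\qquad (x,\eta)=(x',\eta')-\zeta_j .
\]
We have $x\cdot e<0$ and $\eta\cdot e<0$. So $\Phi$ coincides with the bilinear phase near the three corners other than $(x',\eta')$. Hence \eqref{rect1} holds with $\zeta=\zeta_j$, and \eqref{rect2} gives $\zeta'=\zeta_j+\varepsilon R_jv$. Thus $E_{\zeta_j}$ contains the ball $B_j$ with center $\zeta_j$ and radius $\varepsilon R_j/8$. These balls are disjoint.

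Suppose that $\tau\in S^{r,t}$ for all $\sigma\in S^{q,s}$ with $T_\sigma$ invertible, and take $\sigma_0$ from Lemma \ref{linearize}. For independent random signs $\epsilon_j$ let
\[
\sigma=\sum_{j=1}^J\epsilon_jR_j^{-s}\sigma_{\zeta_j}.
\]
We have $h_{\sigma_{\zeta_j}}=h_{\sigma_0}(\cdot-\zeta_j)$, and $h_{\sigma_0}$ decays rapidly. Therefore $v_sh_\sigma\lesssim\sum_{j\le J}\la\cdot-\zeta_j\ra^{-2d-1}$, and $\|\sigma\|_{S^{q,s}}\lesssim J^{1/q}$.

On the other hand, $R_j^{-s}Y_{\zeta_j}=\mathbb E\,[\epsilon_jY(\sigma)]$. By Lemma \ref{lower}, $\mathbb E\,H^\sharp_{Y(\sigma)}\ge cR_j^{-s}$ on $-B_j$. Now \eqref{linear} and Minkowski's inequality give
\[
\big\|\big(R_j^{\,t+2d/r-s}\big)_{1\le j\le J}\big\|_{\ell^r}\lesssim J^{1/q}\qquad\text{for all }J .
\]
This forces $t+2d/r\le s$, and $r\ge q$ in the case of equality. That is \eqref{range}.
\end{proof}

\section{Almost Split Phases}

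It remains to identify the phases for which inversion loses nothing.

\begin{definition}
A tame phase is \emph{almost split} if it has the form \eqref{split}, with $A\in GL(d,\R)$, smooth real functions $\phi_1,\phi_2,\theta$, and $\nabla\theta$ bounded.
\end{definition}

We can always normalize $\theta(x,0)=\theta(0,\eta)=0$. Then $x\cdot A\eta+\theta$ equals
\[
\Phi_1(x,\eta)=\Phi(x,\eta)-\Phi(x,0)-\Phi(0,\eta)+\Phi(0,0).
\]
So $\Phi$ is almost split if and only if $\Phi_1-x\cdot A\eta$ has bounded gradient for some invertible $A$. In this case $e^{\pm2\pi i\theta}\in S^0_{0,0}$.

For an almost split phase, $\Phi_1(x,\eta)+\Phi_1(x,-\eta)=O(|x|+|\eta|)$. The example in the introduction violates this estimate along $x=\eta$, so it is not almost split.

\begin{lemma}\label{rigid}
If the diameters of the sets $E_\zeta$ are bounded independently of $\zeta$, then $\Phi$ is almost split.
\end{lemma}

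\begin{proof}
\emph{Step 1: $\zeta'=\zeta+O(1)$ for all rectangles.} With $x'$ and $\eta'$ as in \eqref{rect1}, define
\[
\alpha_a(x,\eta)=(x,\eta'),\qquad \beta_b(x,\eta)=(x',\eta).
\]
In the first chart of \eqref{charts}, $\alpha_a$ is the translation by $(0,a)$. In the second chart, $\beta_b$ is the translation by $(b,0)$. Hence $\alpha$ and $\beta$ are actions of $\rd$ by uniformly bi-Lipschitz maps, with $|\alpha_au-u|\asymp|a|$ and $|\beta_bu-u|\asymp|b|$. Both preserve the measure $d\nu=|\det\partial^2_{x,\eta}\Phi|\,du$, which is comparable to Lebesgue measure.

Fix $\zeta=(a,b)$ and a point $(\bar a,\bar b)\in E_\zeta$, and put $v=b-\bar b$. Let
\[
f(x,\eta)=|x|,\qquad F_b=f\circ\beta_b-f .
\]
Each $F_b$ is a bounded function, and $f\circ\alpha_a=f$. By \eqref{rect2}, $\beta_{b'}\alpha_au=(x',\eta')$, so $f(\beta_bu)=f(\beta_{b'}\alpha_au)$. By hypothesis $b'-\bar b$ is uniformly bounded. Therefore $|F_b-F_{\bar b}\circ\alpha_a|\le C_1$, with $C_1$ independent of $\zeta$. Since $F_b-F_{\bar b}=F_v\circ\beta_{\bar b}$, we obtain
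\begin{equation}\label{cocycle}
F_v\circ\beta_{\bar b}\le C_1+F_{\bar b}\circ\alpha_a-F_{\bar b}.
\end{equation}

Let $B$ be the ball of radius $\sqrt n$ centered at the origin, and let $m_k$ denote the $\nu$-average over $\beta_{kv}B$. Let $\psi$ be $\alpha_a$ or $\beta_{\bar b}$. The map $\beta_{-kv}\psi\beta_{kv}$ preserves $\nu$ and moves points by a distance that is bounded independently of $k$ and $n$. It therefore changes $B$ by a set of relative measure $O(n^{-1/2})$. Hence, for every bounded $F$,
\[
m_k(F\circ\psi)=m_k(F)+O(n^{-1/2})\qquad\text{uniformly in }k .
\]
Here the implicit constant may depend on $\zeta$ and $F$. Now \eqref{cocycle} gives $m_k(F_v)\le C_1+O(n^{-1/2})$.

We sum over $0\le k<n$ and use $\sum_kF_v\circ\beta_{kv}=F_{nv}$. This gives
\[
m_0(F_{nv})\le C_1n+O(\sqrt n).
\]
But $\beta_{nv}$ changes only the variable $x$, and it moves points by at least $cn|v|$. So $F_{nv}\ge cn|v|-2\sqrt n$ on $B$. Letting $n\to\infty$ gives $|b-\bar b|\le C_1/c$. Exchanging the roles of $x$ and $\eta$ bounds $|a-\bar a|$ in the same way.

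\emph{Step 2: integration.} Apply Step 1 to the rectangle with opposite corners $(0,0)$ and $(x,\eta)$. We obtain
\begin{equation}\label{grad}
\nabla_x\Phi_1(x,\eta)=p_1(\eta)+O(1),\qquad \nabla_\eta\Phi_1(x,\eta)=p_2(x)+O(1),
\end{equation}
where $p_1(\eta)=\Phi_x(0,\eta)-\Phi_x(0,0)$ and $p_2(x)=\Phi_\eta(x,0)-\Phi_\eta(0,0)$. These functions satisfy $|p_1(\eta)|\asymp|\eta|$ and $|p_2(x)|\asymp|x|$. Since $\Phi_1$ vanishes for $x=0$ and for $\eta=0$, integrating each of the identities \eqref{grad} gives
\begin{equation}\label{bilinear}
x\cdot p_1(\eta)=\eta\cdot p_2(x)+O(|x|+|\eta|).
\end{equation}

Take $x=ne_j$, divide by $n$, and let $n\to\infty$ along a subsequence for which $p_2(ne_j)/n$ converges. This shows that $p_1(\eta)=A\eta+O(1)$ for a matrix $A$. The matrix is invertible because $|p_1(\eta)|\gtrsim|\eta|$. Substituting in \eqref{bilinear} and letting $|\eta|\to\infty$ gives $p_2(x)=A^Tx+O(1)$. By \eqref{grad}, $\Phi_1-x\cdot A\eta$ has bounded gradient.
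\end{proof}

\begin{theorem}\label{classif}
Let $\Phi$ be tame, and let $(q,s)$ be admissible with $q<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] The inverse of every invertible $T_{I,\Phi,\sigma}$ with $\sigma\in S^{q,s}$ equals $T_{II,\Phi,\tau}$ for some $\tau\in S^{q,s}$.
\item[(ii)] $\Phi$ is almost split.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Apply Lemmas \ref{linearize} and \ref{lower} with $(r,t)=(q,s)$. Let $|E_\zeta^1|$ be the measure of the unit neighborhood of $E_\zeta$. On this neighborhood $\la\zeta'\ra\asymp\la\zeta\ra$, so
\[
|E_\zeta^1|^{1/q}\la\zeta\ra^s\lesssim\|H^\sharp_{Y_\zeta}\|_{L^q_s}\lesssim\|\sigma_\zeta\|_{S^{q,s}}\lesssim\la\zeta\ra^s .
\]
Since $q<\infty$, the measures $|E^1_\zeta|$ are uniformly bounded. As $E_\zeta$ is connected, $\operatorname{diam}E_\zeta\lesssim|E_\zeta^1|$. Lemma \ref{rigid} now gives (ii).

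(ii) $\Rightarrow$ (i). Let $J_Af(x)=f(A^Tx)$, and define $\widetilde\sigma$ by $\widetilde\sigma(A^Tx,\eta)=e^{2\pi i\theta(x,\eta)}\sigma(x,\eta)$. The map $\sigma\mapsto\widetilde\sigma$ is a bijection of $S^{q,s}$, and
\[
T=T_{I,\Phi,\sigma}=e^{2\pi i\phi_1(x)}\,J_A\,\widetilde\sigma(x,D)\,e^{2\pi i\phi_2(D)} .
\]
If $T$ is invertible, so is $\widetilde\sigma(x,D)$, and
\[
(T^{-1})^*=|\det A|\,e^{2\pi i\phi_1(x)}\,J_A\,\big(\widetilde\sigma(x,D)^{-1}\big)^*\,e^{2\pi i\phi_2(D)} .
\]
By Theorem \ref{known1} this is a FIO of type I with phase $\Phi$ and symbol in $S^{q,s}$.
\end{proof}

The classes $FIO^{q,s}(\chi)$ are more rigid still. For $q=1$ the next theorem shows that the linearity assumption in \cite{CGNR2} can be relaxed only by a bounded perturbation.

\begin{theorem}\label{classif2}
Let $\chi\in\Xi$, and let $(q,s)$ be admissible with $q<\infty$. The following are equivalent.
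\begin{itemize}
\item[(i)] The inverse of every invertible $T\in FIO^{q,s}(\chi)$ belongs to $FIO^{q,s}(\chi^{-1})$.
\item[(ii)] $\chi$ differs from a linear map by a bounded function.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cA=\Op(S^{q,s})$, and let $U\in FIO(\chi,\infty)$ be unitary. By Corollary \ref{factor}, $FIO^{q,s}(\chi)=\cA U$ and $FIO^{q,s}(\chi^{-1})=\cA U^*$. The algebra $\cA$ is inverse-closed and is spanned by its invertible elements. Hence (i) is equivalent to $U^*\cA U\subset\cA$.

Assume (ii), and let $M$ be the linear map. It is invertible because $\chi$ is bi-Lipschitz. If $|k_A(w,z)|\le h(w-z)$, then \eqref{comp} and \eqref{sharpprop} give
\[
|k_{U^*AU}(w,z)|\lesssim h^\sharp(\chi(w)-\chi(z))\lesssim h^\sharp(M(w-z)).
\]
So $U^*\cA U\subset\cA$.

Conversely, assume this inclusion. By the closed graph theorem, $\|U^*\pi(v)U\|_\cA\lesssim\|\pi(v)\|_\cA\lesssim\la v\ra^s$. The kernel of the unitary operator $U^*\pi(v)U$ decays rapidly away from the graph of $z\mapsto\chi^{-1}(\chi(z)+v)$, uniformly in $v$. Let $h_v(\zeta)=\sup_z|k_{U^*\pi(v)U}(z+\zeta,z)|$. As in Lemma \ref{lower}, $h_v^\sharp\gtrsim1$ on the unit neighborhood of the connected set
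\[
\{\chi^{-1}(w+v)-\chi^{-1}(w):w\in\rdd\},
\]
whose points have length $\asymp|v|$. As in Theorem \ref{classif}, the diameter of this set is bounded independently of $v$.

Thus $f=\chi^{-1}-\chi^{-1}(0)$ satisfies $|f(w+v)-f(w)-f(v)|\le C$ for all $w$ and $v$. By Hyers' theorem \cite{Hy}, the limit $\lim2^{-n}f(2^nv)$ is an additive map at distance at most $C$ from $f$. This limit is bi-Lipschitz, hence linear and invertible. Its inverse is at a finite distance from $\chi$.
\end{proof}

\end{document}
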